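\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psa}{P_{\rm sa}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1 (#2).}\ }

\title[Phase shift of the Connes--Moscovici operator]{Phase shift and large eigenvalues of the Connes--Moscovici operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bohr--Sommerfeld rule of Taira, Willems and Wrochna for the Connes--Moscovici extension of $P=-\partial_x(x^2-1)\partial_x-4\pi^2x^2$. The positive eigenvalues are the energies at which the phase shift of a single solution is a multiple of $\pi/2$. We compute this phase shift by integrating one inequality for a complex Pr\"ufer variable. The computation also yields the next term of the rule.
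\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}

A Bohr--Sommerfeld rule locates the large eigenvalues of a one-dimensional operator one by one in terms of a classical action, and a Weyl law follows by counting. When the coefficients degenerate or the interval is unbounded, one must also find the phase that a solution acquires at each singular end, uniformly in the energy.

\medskip

This note concerns the prolate differential expression
\[
P=-\partial_x(x^2-1)\partial_x-4\pi^2x^2,\quad x\in\re,
\]
which is singular at $x=\pm1$ and at infinity. Connes and Moscovici \cite{CM} singled out a self-adjoint realization $\Psa$ in $L^2(\re)$, whose domain is recalled in \S\ref{ss:boundary}. They proved that its spectrum is discrete, and predicted the density of the positive eigenvalues from the phase space area
\begin{equation}\label{eq:I}
I(a)=\int_1^\infty\biggl(\sqrt{\frac{x^2+a-1}{x^2-1}}-1\biggr)dx,\quad a>0.
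\end{equation}
Taira, Willems and Wrochna \cite{TWW} confirmed the prediction by proving a quantization rule with microlocal methods. We give an elementary proof of their theorem, in the following slightly sharper form.

\begin{thm}\label{thm:main}
There are $E_*>0$, $n_0\in\frac12\mathbb Z$ and $R\in C^\infty([E_*,\infty))$ with
\begin{equation}\label{eq:R}
R(E)=-\frac{E^{-\frac12}}{16\pi}\biggl(\log\frac{4E}{\pi^2}+\frac{10}3\biggr)+O(E^{-1}),
\quad R'(E)=O(E^{-\frac32}\log E)
\end{equation}
as $E\to\infty$, such that the spectrum of $\Psa$ in $[E_*,\infty)$ is a sequence of simple eigenvalues $E_n$, indexed by $n\in\frac12\mathbb Z$, $n\geq n_0$, and
\begin{equation}\label{eq:BS}
2I\biggl(1+\frac{E_n}{4\pi^2}\biggr)+\frac14+R(E_n)=n.
\end{equation}
\end{thm}

This contains \cite[Thm.~1.1]{TWW}, which asserts $R(E)=-\frac1{16\pi}E^{-1/2}\log E+O(E^{-1/2})$, the same bound on $R'$, and \eqref{eq:BS} up to $O(E_n^{-\infty})$. The logarithmic Weyl law \cite[Cor.~1.2]{TWW} follows.

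\begin{cor}\label{cor:Weyl}
The number $N_+(E)$ of eigenvalues of $\Psa$ in $(0,E]$ satisfies
\[
N_+(E)=4\frac{\sqrt E}{2\pi}\biggl(\log\frac{\sqrt E}{2\pi}-1+2\log2\biggr)+O(1),\quad E\to\infty.
\]
\end{cor}

\begin{rem}\label{rem:R}
Neither version of the theorem determines $R$ between the eigenvalues. These are spaced at distances of order $\sqrt E/\log E$, so the bound on $R'$ allows $R$ to change by $O(E^{-1})$ from one to the next. We compute the phase to exactly this accuracy, and absorb the remaining error into $R$ by interpolation. Our $R$ therefore need not be the function constructed in \cite{TWW}.
\end{rem}

\subsection{Structure of the proof}

The proof rests on one observation (Lemma~\ref{lem:Prufer}). Suppose that $w$ is a real solution of $w''+Qw=0$, and that $r$ is a complex approximate solution of the Riccati equation $r'+r^2+Q=0$ with $\Im r>0$. Then the argument of $w'-\bar rw$ grows at the rate $\Im r$, up to an error bounded by the Riccati residual divided by $\Im r$.

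\medskip

First, we consider the solution of $Pu=Eu$ which is regular at $x=1$. At infinity it behaves like a multiple of $x^{-1}\sin(2\pi x+\theta(E))$, and Green's formula shows that the phase shift $\theta$ is strictly increasing.

\medskip

Next, we put $x=\cosh t$ and write down an explicit $r$. For $t\leq1$ it comes from a Hankel function, which accounts for the $\frac14$ in \eqref{eq:BS}. For $t\geq1$ it consists of three WKB terms. Integrating $\Im r$ gives $\theta(E)$ up to $O(E^{-1})$.

\medskip

Finally, the boundary conditions say precisely that $\theta(E)\in\frac\pi2\mathbb Z$. Since we work with exact solutions throughout, this one equation gives existence, completeness and simplicity of the eigenvalues together.

\subsection{Bibliographical remarks}

\subsubsection{The Connes--Moscovici operator}
The operator of \cite{CM} is $-\Psa$, so the eigenvalues studied here are negative in that paper. The description of eigenfunctions by regularity at $\pm1$ and by a sine or cosine profile at infinity is already found there. Ramis--Richard-Jung--Thomann \cite{RRT} characterize the same eigenvalues by spectral determinants.

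The only earlier proof of the quantization rule known to us is that of \cite{TWW}. It constructs four quasimodes to all orders, proves their completeness by radial estimates and conormal regularity, and then localizes the spectrum. We use none of these steps. That method is intended to extend to operators of higher order, whereas ours is specific to second order equations.

\subsubsection{Pr\"ufer variables and the Riccati equation}
The tools of this note are classical, and our contribution lies in their application to $\Psa$. Lemma~\ref{lem:Prufer} is a variant of the generalized Pr\"ufer transformation of Kiselev--Remling--Simon \cite{KRS}. Gluing approximate solutions of the complex Riccati equation from WKB and special functions is a technique of Finster--Smoller \cite{FS1,FS2}, who apply it to equations of spheroidal type. Comparison with Bessel functions at a simple pole is treated by Olver \cite[Ch.~12]{Olver}, and for prolate functions by Dunster \cite{Dunster}.

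Apart from standard facts on linear differential equations, we quote only the discreteness of the spectrum and the behavior of $H_0^{(1)}$ at zero and infinity.

\subsection{Organization of the paper}
Section~\ref{s:prelim} contains the boundary conditions, two integrals and the Pr\"ufer lemma. The phase shift is defined and computed in \S\ref{s:phase}. Theorem~\ref{thm:main} and Corollary~\ref{cor:Weyl} are deduced in \S\ref{s:BS}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Throughout, $E>0$, $k=\sqrt E$ and $c=2\pi$. The equation $Pu=Eu$ reads
\begin{equation}\label{eq:ode}
\bigl((x^2-1)u'\bigr)'+(c^2x^2+E)u=0.
\end{equation}
Constants in $O(\cdot)$ and $\lesssim$ are independent of all variables, for large $k$, unless indicated by a subscript or stated otherwise. The sign $\equiv$ means equality modulo $2\pi$.

\subsection{Boundary data}\label{ss:boundary}
The domain of $\Psa$ is the set of $u\in L^2(\re)$ such that $Pu\in L^2(\re)$ in the sense of distributions and
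\begin{align}
&\lim_{x\to\pm1}(x^2-1)u'(x)=0,\label{eq:bc1}\\
&\lim_{|x|\to\infty}\bigl(x\sin(cx)\,u_{\rm even}'-(cx\cos(cx)-\sin(cx))\,u_{\rm even}\bigr)=0,\label{eq:bc2}\\
&\lim_{|x|\to\infty}\bigl(x\cos(cx)\,u_{\rm odd}'+(cx\sin(cx)+\cos(cx))\,u_{\rm odd}\bigr)=0.\label{eq:bc3}
\end{align}
Here $u_{\rm even}$ and $u_{\rm odd}$ are the even and odd parts of $u$. By \cite[Thm.~1.6]{CM} (Thm.~2.6 in the arXiv version), $\Psa$ is self-adjoint and has discrete spectrum.

\subsection{Renormalized action}
For $t\geq0$ let
\[
p(t)=(k^2+c^2\cosh^2t)^{\frac12}.
\]
The substitution $x=\cosh t$ in \eqref{eq:I} gives
\begin{equation}\label{eq:action}
cI\biggl(1+\frac E{c^2}\biggr)=\int_0^\infty(p-c\sinh t)\,dt
=c+\lim_{T\to\infty}\biggl(\int_0^Tp\,dt-c\cosh T\biggr).
\end{equation}
The first integral is smooth in $E$, with derivative $\frac12\int_0^\infty p^{-1}dt$. We have
\begin{equation}\label{eq:period}
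\int_0^\infty\frac{dt}p=\frac1k\log\frac{2k}\pi+O(k^{-3}\log k).
\end{equation}
Indeed, $\tilde p=(k^2+\pi^2e^{2t})^{1/2}$ satisfies $0\leq p^2-\tilde p^2\leq c^2$. Hence $p^{-1}=\tilde p^{-1}(1+O(k^{-2}))$, while $\int_0^\infty\tilde p^{-1}dt=k^{-1}\operatorname{arsinh}(k/\pi)$.

\subsection{A complex Pr\"ufer variable}

\begin{lem}\label{lem:Prufer}
Let $Q$ be real and continuous on an interval, and let $w$ be a non-zero real solution of $w''+Qw=0$. For a complex $C^1$ function $r$ with $\Im r>0$, put
\[
Z=w'-\bar rw,\quad \eps=r'+r^2+Q.
\]
Then $Z$ has no zeros, $|w|\leq|Z|/\Im r$, and
\[
\bigl|(\arg Z)'-\Im r\bigr|\leq\biggl|\frac{Z'}Z+\bar r\biggr|\leq\frac{|\eps|}{\Im r}.
\]
\end{lem}

\begin{proof}
We have $\Im Z=w\Im r$. This gives the bound on $w$, and shows that a zero of $Z$ would be a common zero of $w$ and $w'$. Differentiation gives $Z'+\bar rZ=-\bar\eps w$. Divide by $Z$ and take imaginary parts.
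\end{proof}

\section{Phase shift and connection formula}\label{s:phase}

\subsection{The regular solution}\label{ss:regular}
The point $x=1$ is a regular singular point of \eqref{eq:ode} with exponents $0,0$. By the Frobenius method there is a unique solution $u_E$ which is analytic at $1$ and has $u_E(1)=1$. It is real, and $u_E,u_E'$ are continuous in $(x,E)$ for $x\geq1$. A second solution is $u_E\log|x-1|$ plus an analytic function, and it violates \eqref{eq:bc1}. So on either side of $1$, condition \eqref{eq:bc1} selects the multiples of $u_E$.

\begin{lem}\label{lem:theta}
There are continuous functions $A>0$ and $\theta$ of $E>0$ such that
\begin{equation}\label{eq:theta}
u_E'(x)+icu_E(x)=\frac{cA(E)}x\,e^{i(cx+\theta(E))}+O(x^{-2}),\quad x\to\infty,
\end{equation}
locally uniformly in $E$. Moreover, $\theta$ is strictly increasing.
\end{lem}

\begin{proof}
The function $y=(x^2-1)^{1/2}u_E$ solves
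\[
y''+\biggl(c^2+\frac{E+c^2}{x^2-1}+\frac1{(x^2-1)^2}\biggr)y=0.
\]
We apply Lemma~\ref{lem:Prufer} on $[2,\infty)$ with $r=ic$. It shows that $(y'+icy)e^{-icx}$ has logarithmic derivative $O(x^{-2})$, locally uniformly in $E$. This function therefore converges, with error $O(x^{-1})$, to a non-zero limit which is continuous in $E$. Writing the limit as $cAe^{i\theta}$ gives \eqref{eq:theta}.

For $E,F>0$, Green's formula and \eqref{eq:theta} give
\begin{align*}
(F-E)\int_1^\infty u_Eu_F\,dx&=\lim_{x\to\infty}(x^2-1)(u_E'u_F-u_Eu_F')\\
&=cA(E)A(F)\sin\bigl(\theta(F)-\theta(E)\bigr).
\end{align*}
We divide by $F-E$ and let $F\to E$. By dominated convergence,
$\theta'(E)=c^{-1}A(E)^{-2}\int_1^\infty u_E^2\,dx>0$.
\end{proof}

\subsection{The Hankel function}
Let $H=H_0^{(1)}$ and $f(z)=\sqrt z\,H(z)$, $z>0$. We use the following standard facts \cite[\S\S10.2, 10.5--10.7, 10.17]{DLMF}. First, $f''+(1+\frac1{4z^2})f=0$ and $\Im(\bar ff')=\frac2\pi$. Second, $H\sim\frac{2i}\pi\log z$ and $H'\sim\frac{2i}{\pi z}$ as $z\to0$. Third, both $f$ and $-if'$ are of the form
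\[
\sqrt{2/\pi}\;e^{i(z-\frac\pi4)}\Bigl(1-\frac i{8z}+O(z^{-2})\Bigr),\quad z\to\infty.
\]
Consequently $\eta=f'/f$ satisfies
\begin{equation}\label{eq:eta}
\eta'+\eta^2+1+\frac1{4z^2}=0,\quad \Im\eta=\frac2{\pi|f|^2}\gtrsim1,
\end{equation}
and
\begin{equation}\label{eq:eta-ends}
\eta-\frac1{2z}\sim\frac1{z\log z}\quad(z\to0),\qquad \eta=i+O(z^{-2})\quad(z\to\infty).
\end{equation}
The ratio $|\eta-i|/\Im\eta$ is $O(\log^2z)$ at zero and $O(z^{-2})$ at infinity. Also, $\Im\eta=(\arg f)'$ and $\arg f(0+)\equiv-\frac\pi2$. Thus
\begin{equation}\label{eq:eta-int}
\int_0^\infty\frac{|\eta-i|}{\Im\eta}\,dz<\infty,\quad
\int_0^k\Im\eta\,dz\equiv k+\frac\pi4-\frac1{8k}+O(k^{-2}).
\end{equation}

\subsection{Connection formula}
Define
\[
R_0(E)=-\frac1{8\pi k}\biggl(\log\frac{2k}\pi+\frac53\biggr),\quad
\Phi(E)=2I\biggl(1+\frac E{c^2}\biggr)+\frac14+R_0(E).
\]
Note that $R_0$ is the explicit term in \eqref{eq:R}.

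\begin{prop}\label{prop:phase}
After adding a constant multiple of $2\pi$ to $\theta$, we have
\[
\theta(E)=\pi\Phi(E)+O(E^{-1}),\quad E\to\infty.
\]
\end{prop}

\begin{proof}
By \eqref{eq:ode}, the function $w(t)=(\sinh t)^{1/2}u_E(\cosh t)$ solves
\[
w''+Qw=0,\quad Q=p^2+V,\quad V=\frac1{4\sinh^2t}-\frac14,
\]
on $(0,\infty)$. We apply Lemma~\ref{lem:Prufer} on $(0,1]$ and on $[1,\infty)$, with a different $r$ on each.

\step{1}{The interval $(0,1]$}
Write $Q=k^2+\frac1{4t^2}+q$, where
\[
q(t)=c^2\cosh^2t-\frac14+\frac14\biggl(\frac1{\sinh^2t}-\frac1{t^2}\biggr)
\]
is smooth on $[0,1]$ and independent of $k$. We take
\[
r=k\eta(kt)+\frac{iq}{2k}.
\]
By \eqref{eq:eta}, for large $k$ we have $\Im r\geq\frac k2\Im\eta(kt)\gtrsim k$, and
\[
\eps=\frac{iq'}{2k}-\frac{q^2}{4k^2}+iq\,\bigl(\eta(kt)-i\bigr).
\]
Hence, by \eqref{eq:eta-int},
\begin{equation}\label{eq:err-left}
\int_0^1\frac{|\eps|}{\Im r}\,dt\lesssim k^{-2}+k^{-2}\int_0^k\frac{|\eta-i|}{\Im\eta}\,dz\lesssim k^{-2}.
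\end{equation}

On $[0,1]$ we have $k+\frac1{2k}(c^2\cosh^2t-\frac14)=p-\frac1{8p}+O(k^{-3})$. Moreover, $\int_0^1(\sinh^{-2}t-t^{-2})\,dt=1-\coth1$. The second formula in \eqref{eq:eta-int} therefore gives
\begin{equation}\label{eq:int-left}
\int_0^1\biggl(\Im r-p+\frac1{8p}\biggr)dt\equiv\frac\pi4-\frac{\coth1}{8k}+O(k^{-2}).
\end{equation}

\step{2}{The interval $[1,\infty)$}
Here we take
\[
r=ip-g+\frac{i\psi}{2p},\quad\text{where}\quad
g=\frac{p'}{2p}=\frac{c^2\sinh2t}{4p^2},\quad \psi=V+g^2-g'.
\]
The first two terms $ip-g$ have residual $\psi$, and the third cancels it, leaving
\[
\eps=\frac{i\psi'}{2p}-\frac{2ig\psi}p-\frac{\psi^2}{4p^2}.
\]
From $0<g<\frac12$ and $g'=2g\coth2t-4g^2$ we get $g',g''=O(g)$. Thus $\psi=O(1)$ and $\psi'=O(e^{-2t}+g)$. In particular $\Im r\geq p/2$ for large $k$. Since $p\geq k$ and $p\geq\pi e^t$,
\begin{equation}\label{eq:err-right}
\int_1^\infty\frac{|\eps|}{\Im r}\,dt\lesssim\int_1^\infty\frac{e^{-t}+g}{p^2}\,dt
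\leq k^{-2}+\int_1^\infty\frac{p'}{2p^3}\,dt\lesssim k^{-2}.
\end{equation}

Using $(g/p)'=(g'-2g^2)/p$, we write
\[
\Im r-p+\frac1{8p}=\frac1{8p\sinh^2t}-\Bigl(\frac g{2p}\Bigr)'-\frac{gp'}{4p^2}
\]
and integrate the three terms on the right over $[1,\infty)$. As $0\leq k^{-1}-p^{-1}\leq ck^{-2}\cosh t$, the first gives $\frac1{8k}(\coth1-1)+O(k^{-2})$. The second gives $g(1)/(2p(1))=O(k^{-3})$. In the third we take $p$ as the variable. We have $g=\frac12(1-k^2p^{-2})+O(k^{-2})$ and $p(1)=k+O(k^{-1})$, so it gives
\[
-\frac18\int_{p(1)}^\infty\biggl(\frac1{p^2}-\frac{k^2}{p^4}\biggr)dp+O(k^{-3})=-\frac1{12k}+O(k^{-3}).
\]
Altogether,
\begin{equation}\label{eq:int-right}
\int_1^\infty\biggl(\Im r-p+\frac1{8p}\biggr)dt=\frac{\coth1-1}{8k}-\frac1{12k}+O(k^{-2}).
\end{equation}

\step{3}{The argument of $Z=w'-\bar rw$ at $0$, $1$ and $\infty$}
As $t\to0$ with $k$ fixed, we have $w>0$ and $w'/w=\frac1{2t}+O_k(t)$. By \eqref{eq:eta-ends}, $Z/w\sim-1/(t\log kt)$, which is positive. Hence $\arg Z(0+)\equiv0$.

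At $t=1$, both choices of $r$ equal $ik+O(k^{-1})$. Since $|w|\leq|Z|/\Im r$, the two values of $Z(1)$ have ratio $1+O(k^{-2})$.

As $t\to\infty$ with $k$ fixed, we have $r=ic\sinh t+O_k(1)$. With $x=\cosh t$, \eqref{eq:theta} gives
\[
Z=(\sinh t)^{\frac32}\bigl(u_E'(x)+icu_E(x)\bigr)+O_k(|w|)
=cA\,x^{\frac12}\bigl(e^{i(cx+\theta)}+o(1)\bigr).
\]
Hence $\arg Z(t)\equiv c\cosh t+\theta+o(1)$.

\step{4}{Conclusion}
We integrate the inequality of Lemma~\ref{lem:Prufer}, using \eqref{eq:err-left}, \eqref{eq:err-right} and Step~3. This gives
\[
\theta\equiv\lim_{T\to\infty}\biggl(\int_0^T\Im r\,dt-c\cosh T\biggr)+O(k^{-2}).
\]
Inserting \eqref{eq:int-left}, \eqref{eq:int-right} and \eqref{eq:action}, we obtain
\[
\theta\equiv cI\biggl(1+\frac E{c^2}\biggr)-c+\frac\pi4-\frac18\int_0^\infty\frac{dt}p-\frac5{24k}+O(k^{-2}).
\]
By \eqref{eq:period} and $c=2\pi$, this says that $\theta-\pi\Phi$ is within $O(E^{-1})$ of $2\pi\mathbb Z$. Since $\theta-\pi\Phi$ is continuous, the nearest point of $2\pi\mathbb Z$ is the same for all large $E$.
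\end{proof}

\section{Bohr--Sommerfeld quantization and logarithmic Weyl law}\label{s:BS}

\subsection{Boundary equations}

\begin{prop}\label{prop:exact}
A number $E>0$ is an eigenvalue of $\Psa$ if and only if $\theta(E)\in\frac\pi2\mathbb Z$. Every positive eigenvalue is simple.
\end{prop}

\begin{proof}
Let $\Psa u=Eu$. Then $u$ solves \eqref{eq:ode} classically away from $\pm1$. By \S\ref{ss:regular} and the symmetry $x\mapsto-x$, it is smooth up to $\pm1$ from each side. Integration by parts gives
\[
\int_{-1}^1\bigl((1-x^2)|u'|^2+(c^2x^2+E)|u|^2\bigr)dx=0.
\]
Therefore, for some $\alpha,\beta\in\mathbb C$,
\[
u=0\ \text{ on }(-1,1),\quad u(x)=(\alpha+\beta\operatorname{sgn}x)\,u_E(|x|)\ \text{ for }|x|>1.
\]
Conversely, any such $u$ satisfies \eqref{eq:bc1} and lies in $L^2(\re)$ by \eqref{eq:theta}. It solves $Pu=Eu$ in distributions, because the boundary terms $(x^2-1)(u\varphi'-u'\varphi)$ against a test function $\varphi$ vanish at $\pm1$.

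It remains to impose \eqref{eq:bc2} and \eqref{eq:bc3}. The expressions in these conditions are odd in $x$. By \eqref{eq:theta}, their limits at $+\infty$ are $-cA\alpha\sin\theta$ and $cA\beta\cos\theta$ respectively. The eigenspace is thus given by
\[
\alpha\sin\theta=0,\quad\beta\cos\theta=0.
\]
It has dimension one if $\theta\in\frac\pi2\mathbb Z$, and zero otherwise.
\end{proof}

\subsection{Proof of the main result and of the Weyl law}
Differentiating \eqref{eq:action} and using \eqref{eq:period}, we find
\begin{equation}\label{eq:Phi-prime}
\Phi'(E)=\frac1{2\pi k}\log\frac{2k}\pi+O(k^{-3}\log k).
\end{equation}
Integration with respect to $E=k^2$ then gives
\begin{equation}\label{eq:Phi}
\Phi(E)=\frac k\pi\biggl(\log\frac{2k}\pi-1\biggr)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\theta$ is continuous and strictly increasing by Lemma~\ref{lem:theta}. It tends to infinity by Proposition~\ref{prop:phase} and \eqref{eq:Phi}. So for each large $n\in\frac12\mathbb Z$ there is exactly one $E_n$ with $\theta(E_n)=\pi n$, and Proposition~\ref{prop:phase} gives
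\[
e_n:=n-\Phi(E_n)=O(E_n^{-1}).
\]
Fix a large $n_0$ such that $|e_n|\leq\frac18$ for $n\geq n_0$, and define $E_*$ by $\theta(E_*)=\pi(n_0-\frac14)$. The spectrum of $\Psa$ is discrete, so by Proposition~\ref{prop:exact} its part in $[E_*,\infty)$ consists of the simple eigenvalues $E_n$, $n\geq n_0$.

Choose $\chi\in C_{\rm c}^\infty((-\frac14,\frac14))$ equal to $1$ on $[-\frac18,\frac18]$, and set
\[
R(E)=R_0(E)+\sum_{n\in\frac12\mathbb Z,\ n\geq n_0}e_n\,\chi\bigl(\Phi(E)-n\bigr).
\]
The sum is locally finite and its terms have disjoint supports. Hence $R$ is smooth and $R(E_n)=R_0(E_n)+e_n$, which is \eqref{eq:BS}.

On the support of the $n$th term we have $|\Phi(E)-\Phi(E_n)|<1$. By \eqref{eq:Phi}, $E$ and $E_n$ are then comparable, so $e_n=O(E^{-1})$ there. It follows that $R-R_0=O(E^{-1})$ and, by \eqref{eq:Phi-prime},
\[
(R-R_0)'=O\bigl(E^{-1}|\Phi'(E)|\bigr)=O(E^{-\frac32}\log E).
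\]
Since also $R_0'=O(E^{-3/2}\log E)$, this proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Weyl}]
Only finitely many eigenvalues lie in $(0,E_*)$. Propositions~\ref{prop:exact} and \ref{prop:phase} therefore give $N_+(E)=\frac2\pi\theta(E)+O(1)=2\Phi(E)+O(1)$, and \eqref{eq:Phi} completes the proof.
\end{proof}

\end{document}
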